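\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{Secure Distributed Matrix Multiplication\\ with a Single Vandermonde System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit secure distributed matrix multiplication (SDMM), in which two sources let a user obtain the product of their matrices through $N$ servers. No $T$ servers may learn anything about the matrices, and the user may learn only the product. Mital, Ling and G\"und\"uz used the discrete Fourier transform to show that an upload cost of $\frac{N}{N-2T}$ is achievable whenever $N>2T$. We give a simpler proof. The first source uses ordinary polynomial secret sharing. The second writes down the linear equations under which the servers' products add up to the desired result, and uses a random solution as its shares. Correctness then holds by construction, and the only algebraic fact needed is that a Vandermonde matrix is invertible. The proof uses no roots of unity, product polynomials or dual codes. It covers every field with at least $N$ elements and every input distribution. It also extends to computation with own data, and to all finite fields when the inner dimension of the matrices is large enough.
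\end{abstract}

\section{Introduction}

A matrix product that is too large for one machine can be split among cloud servers, but the owners of the matrices may not trust those servers with their data. In secure distributed matrix multiplication (SDMM), each server therefore works on \textit{secret shares}, chosen so that any $T$ of the $N$ servers jointly learn nothing. Security inflates the data that the sources must transmit, by a factor called the \textit{upload cost}.

The main theorem of Mital, Ling and G\"und\"uz \cite{MLG} states that two matrices can be multiplied securely at upload cost $\frac{N}{N-2T}$. Our goal is a proof of this theorem that needs as little as possible. The proofs reviewed below specify both encodings first, and then show that the unwanted terms in the product cancel. We specify only one encoding. The cancellation requirement is then a system of $N-T$ linear equations in the $N$ shares of the other matrix. This leaves $T$ shares free, which is exactly what security requires.

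\subsection{Related Work}

The information-theoretic study of SDMM goes back to Chang and Tandon \cite{CT}. The scheme of \cite{MLG} cuts the inputs into $K=N-2T$ blocks along their common dimension and evaluates two Laurent polynomials at the $N$-th roots of unity, so it requires $N\mid q-1$ for a field of size $q$. Makkonen and Hollanti \cite{MH} place it in a general framework of linear schemes. They show that $K+2T$ servers are necessary in that framework when the keys are encoded with maximum distance separable (MDS) codes.

Several later schemes also decode from $K+2T$ servers. L\'opez, Matthews and Valvo \cite{LMV} use the dual of a Reed--Solomon code, under divisibility conditions. Machado, Matthews and Santos \cite{HerA} encode the two inputs in a Hermitian code and its dual, assuming an MDS condition on the encoding functions. The closest work to ours is by Makkonen \cite{Mak}, who proves correctness and security against the servers for every $q\ge N$. Our first source uses the same encoding polynomial as in \cite{Mak}. There, however, the second source also evaluates a polynomial. The decoder consequently obtains a different bilinear form, which must be shown to be nondegenerate and then undone by precoding.

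The ideas we combine are classical. The first encoding is the ramp version \cite{BM} of Shamir's secret sharing \cite{Shamir}. Hiding a message as the syndrome of a random vector, as our second source does, is the coset coding of Ozarow and Wyner \cite{OW}. Cramer, Damg{\aa}rd and Maurer \cite{CDM} multiply two secrets by sharing one with a linear scheme and the other with the dual scheme, and our construction can be read as a $K$-secret version of theirs. Masks that sum to zero are a standard way to reveal only a sum \cite{Chaum}. Chen, Jia, Wang and Jafar \cite{GCSA} use input-independent messages between servers to obtain security against the user in SDMM.

\subsection{Main contributions}

\begin{itemize}
\item We prove the theorem of \cite{MLG}, including perfect security against the user, from the invertibility of Vandermonde matrices alone. The theorem is due to \cite{MLG} and the range $q\ge N$ to \cite{Mak}. Our contribution is the argument, in which the decoding analysis reduces to exchanging two sums.
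\item We show that the same argument gives the upload cost $\frac{N}{N-T}$ of \cite{MLG} for computation with own data.
\item We show that it works over every finite field, including $\mathbb{F}_2$, once the common dimension of the matrices is at least $K\log_q N$.
\end{itemize}

\textbf{Notations:} We write $[b]=\{1,\dots,b\}$ and $\bX_\cL=(\bX_i)_{i\in\cL}$. Matrices are in bold, and $0^0=1$.

\section{System Model}

We use the model of \cite{MLG} with two sources. Source 1 holds $\bA\in\Fq^{m\times n}$ and source 2 holds $\bB\in\Fq^{n\times p}$. The inputs may have any joint distribution. There are $N$ honest but curious servers, with private links to the sources, to one another and to the user. Every party draws its random keys independently of the inputs and of the other parties. A scheme has three phases.

\begin{enumerate}
\item \textbf{Sharing:} Server $i$ receives a share $\bX_i$ from source 1 and a share $\bY_i$ from source 2.
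\item \textbf{Computation and communication:} The servers compute on their shares and may exchange messages. We denote the collection of all these messages by $\mathcal{M}$.
\item \textbf{Reconstruction:} Server $i$ sends a response $\bC_i$ to the user.
\end{enumerate}

There are three requirements.

\paragraph{Correctness} The responses $\bC_{[N]}$ determine $\bA\bB$.

\paragraph{Security against colluding servers} For every $\cL\subseteq[N]$ with $|\cL|\le T$,
\begin{align}\label{eq:servers}
I(\bA,\bB;\ \bX_\cL,\bY_\cL,\mathcal{M})=0.
\end{align}
This is slightly stronger than the condition in \cite{MLG}, which includes only the messages sent to $\cL$.

\paragraph{Security against the user} The responses reveal nothing beyond the product:
\begin{align}\label{eq:user}
I(\bA,\bB;\ \bC_{[N]}\mid \bA\bB)=0.
\end{align}

The upload cost $\chi_{UL}$ is the number of field symbols in all the shares divided by the number in the two inputs. For independent uniform inputs, it is an upper bound on the ratio of entropies used in \cite{MLG}.

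\begin{definition}
An $(N,K,T)$ SDMM scheme is a scheme meeting the three requirements in which each share has $1/K$ times as many entries as the matrix it encodes. Such a scheme has $\chi_{UL}=N/K$.
\end{definition}

As in \cite{MLG}, we take $n$ to be a multiple of $K$. We put $s=n/K$ and cut $\bA$ into column blocks $\bA_1,\dots,\bA_K\in\Fq^{m\times s}$ and $\bB$ into row blocks $\bB_1,\dots,\bB_K\in\Fq^{s\times p}$. Then $\bA\bB=\sum_{l=1}^K\bA_l\bB_l$.

\section{SDMM for Two Matrices}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $N>2T$ and $q\ge N$. There is an $(N,N-2T,T)$ SDMM scheme over $\Fq$. In particular, the upload cost $\frac{N}{N-2T}$ is achievable.
\end{theorem}

Every field allowed in \cite{MLG} is covered, since $N\mid q-1$ implies $q>N$. We begin with an example.

\textbf{Example:} Let $N=4$, $T=1$ and $K=2$, and work over $\mathbb{F}_7$, which has no primitive fourth root of unity. Source 1 draws a uniform key $\bR$ and evaluates $\bR+\bA_1x+\bA_2x^2$ at $x=2,0,1,-1$ to obtain $\bX_1,\dots,\bX_4$. For any shares $\bY_1,\dots,\bY_4$,
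\begin{align*}
\sum_{i=1}^4\bX_i\bY_i=\bR\,(\bY_1+\bY_2+\bY_3+\bY_4)+\bA_1(2\bY_1+\bY_3-\bY_4)+\bA_2(4\bY_1+\bY_3+\bY_4).
\end{align*}
Source 2 wants the three brackets to equal $\bzero$, $\bB_1$ and $\bB_2$. It draws a uniform key $\bS$, sets $\bY_1=\bS$, and solves for the rest:
\begin{align*}
\bY_2=3\bS-\bB_2,\qquad \bY_3=4(\bB_1+\bB_2)-3\bS,\qquad \bY_4=4(\bB_2-\bB_1)-\bS.
\end{align*}
The four products add up to $\bA\bB$, and each share is masked by a nonzero multiple of a key.

For the general case, let $K=N-2T$ and fix distinct $\alpha_1,\dots,\alpha_N\in\Fq$. We use one standard fact: for any $d$ distinct elements $\beta_1,\dots,\beta_d$ of a field, the \textit{Vandermonde matrix} $(\beta_i^{j-1})_{j,i\in[d]}$ is invertible. Linear systems with matrix unknowns are solved entry by entry.

\subsubsection{Sharing phase}
Source 1 draws independent uniform keys $\bR_1,\dots,\bR_T\in\Fq^{m\times s}$. Define two lists of length $T+K=N-T$:
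\begin{align*}
(\bF_1,\dots,\bF_{N-T})&=(\bR_1,\dots,\bR_T,\ \bA_1,\dots,\bA_K),\\
(\bG_1,\dots,\bG_{N-T})&=(\bzero,\dots,\bzero,\ \bB_1,\dots,\bB_K).
\end{align*}
The shares of source 1 are
\begin{align}\label{eq:X}
\bX_i=\sum_{j=1}^{N-T}\bF_j\,\alpha_i^{j-1},\qquad i\in[N].
\end{align}
The shares $\bY_1,\dots,\bY_N\in\Fq^{s\times p}$ of source 2 are a uniformly random solution of
\begin{align}\label{eq:Y}
\sum_{i=1}^{N}\alpha_i^{j-1}\,\bY_i=\bG_j,\qquad j\in[N-T].
\end{align}
Fixing any $T$ of the unknowns in \eqref{eq:Y} leaves a square Vandermonde system in the other $N-T$. Hence
\begin{align}\label{eq:star}
\text{if $|\cL|=T$, every value of $\bY_\cL$ extends to exactly one solution of \eqref{eq:Y}.}
\end{align}
Source 2 can therefore draw $\bY_1,\dots,\bY_T$ uniformly as its key and solve for the other shares. Every share has $1/K$ times the size of its input.

\subsubsection{Computation and communication phase}
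Each server $i<N$ draws a uniform mask $\bW_i\in\Fq^{m\times p}$ and sends it to server $i+1$. With $\bW_0=\bW_N=\bzero$, the response of server $i$ is
\begin{align}\label{eq:C}
\bC_i=\bX_i\bY_i+\bW_i-\bW_{i-1}.
\end{align}

\subsubsection{Reconstruction phase}
The user adds the responses. The masks cancel, and \eqref{eq:X} and \eqref{eq:Y} give
\begin{align}\label{eq:correct}
\sum_{i=1}^N\bC_i=\sum_{i=1}^N\bX_i\bY_i=\sum_{j=1}^{N-T}\bF_j\sum_{i=1}^N\alpha_i^{j-1}\bY_i=\sum_{j=1}^{N-T}\bF_j\bG_j=\bA\bB.
\end{align}

\subsection{Proof of security against colluding servers}\label{sec:servers}

It suffices to treat $|\cL|=T$. Fix the values of $\bA$ and $\bB$. By \eqref{eq:X}, $\bX_\cL$ is a constant plus the image of the uniform keys $(\bR_1,\dots,\bR_T)$ under a $T\times T$ Vandermonde matrix, so it is uniform. By \eqref{eq:star}, $\bY_\cL$ is uniform. The masks $\mathcal{M}=(\bW_1,\dots,\bW_{N-1})$ are uniform too, and the three are generated from independent randomness. Thus the distribution of $(\bX_\cL,\bY_\cL,\mathcal{M})$ does not depend on $(\bA,\bB)$, which is \eqref{eq:servers}.

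\subsection{Security against the user}

Fix the inputs and all the shares. By \eqref{eq:C}, the map from $(\bW_1,\dots,\bW_{N-1})$ to $(\bC_1,\dots,\bC_{N-1})$ is a bijection, with inverse $\bW_i=\sum_{l\le i}(\bC_l-\bX_l\bY_l)$. So the first $N-1$ responses are jointly uniform, and by \eqref{eq:correct} the last is $\bA\bB-\sum_{i<N}\bC_i$. The distribution of the responses therefore depends only on $\bA\bB$. This is \eqref{eq:user}, and the proof of Theorem~\ref{thm:main} is complete. \hfill$\blacksquare$

\begin{remark}
The masks serve only to establish \eqref{eq:user}. If they are set to zero, the servers exchange nothing, and the scheme remains correct and secure against any $T$ servers. The same division occurs in \cite{MLG}, where perfect security against the user for general dimensions is obtained by an additional round of communication between the servers.
\end{remark}

\subsection{Special case: Computation with own data}

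When the user owns both matrices, it knows the keys and may use them in decoding, and \eqref{eq:user} is dropped. Then the zeros in the list $(\bG_j)$ are unnecessary, and we recover the second achievability result of \cite{MLG}.

\begin{theorem}
Let $N>T$ and $q>N$. For computation with own data, there is an $(N,N-T,T)$ SDMM scheme over $\Fq$.
\end{theorem}

\begin{proof}
Take $K=N-T$ and distinct nonzero points $\alpha_i$, and omit the masks. Replace the $T$ zeros in $(\bG_j)$ by independent uniform keys $\bS_1,\dots,\bS_T$. Both lists now have length $N$, so let $j$ run over $[N]$ in \eqref{eq:X} and \eqref{eq:Y}. The system \eqref{eq:Y} has a unique solution. The calculation \eqref{eq:correct} gives $\bA\bB+\sum_{l=1}^T\bR_l\bS_l$, and the user subtracts the second term.

For fixed inputs and $|\cL|=T$, the shares $\bX_\cL$ are uniform as before. The keys $\bS_l$ are in bijection with the solutions of the last $K$ equations of \eqref{eq:Y}, so $\bY_{[N]}$ is a uniform solution of those equations. Once $\bY_\cL$ is fixed, their coefficient matrix is $(\alpha_i^{T+j-1})_{j\in[K],\,i\notin\cL}$, a square Vandermonde matrix with columns scaled by $\alpha_i^T\ne0$. So \eqref{eq:star} holds for these equations, and Section~\ref{sec:servers} applies.
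\end{proof}

\subsection{Small fields}

The proof never moves $\alpha_i$ past a data block, so the points may themselves be matrices. The usual matrix representation of an extension field then relaxes the condition on $q$.

\begin{theorem}\label{thm:small}
Theorem~\ref{thm:main} holds with $q\ge N$ replaced by $q^{s}\ge N$, where $s=n/(N-2T)$.
\end{theorem}

\begin{proof}
Let $\mathbf{M}$ be the companion matrix of an irreducible polynomial of degree $s$ over $\Fq$. Then $\mathbb{E}=\Fq[\mathbf{M}]$ is a field consisting of $q^s$ matrices of size $s\times s$. Choose distinct $\alpha_1,\dots,\alpha_N\in\mathbb{E}$. A Vandermonde matrix in any of these points has an inverse over $\mathbb{E}$, which is also its inverse as a block matrix over $\Fq$. The proof of Theorem~\ref{thm:main} now applies word for word, with $\alpha_i^0$ the identity matrix.
\end{proof}

Each server still performs one ordinary matrix product over $\Fq$, of the same size as before. There is no conflict with the field-size restrictions discussed in \cite{Mak}, which concern encodings with scalar coefficients.

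\subsection{Comparison with other schemes}

Table~\ref{tab:compare} lists what each proof uses to show that $\bA\bB$ can be decoded from $K+2T$ servers. In the earlier proofs, this work comes in addition to a rank argument for security on each side. In ours, those two rank arguments are all that remains, because the one for $\bB$ also shows that its shares exist.

\begin{table}[htbp]
\centering
\caption{Proofs of decodability from $N=K+2T$ servers.}
\label{tab:compare}
\begin{tabular}{l|p{4.3cm}|p{8.2cm}}
\textbf{Scheme} & \textbf{Conditions} & \textbf{Ingredients}\\ \hline
DFT \cite{MLG} & $N\mid q-1$ & Exponents of a product of Laurent polynomials modulo $N$; orthogonality of roots of unity\\ \hline
Secure MatDot \cite{LMV} & Divisibility conditions & Degree of a product; Reed--Solomon duality; an auxiliary polynomial with many zeros\\ \hline
HerA \cite{HerA} & $q$ a square; an MDS hypothesis & Riemann--Roch spaces; duality of Hermitian codes\\ \hline
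Makkonen \cite{Mak} & $q\ge N$ & Degrees of the interference terms; a dual Reed--Solomon codeword; invertibility of a Hankel matrix; precoding\\ \hline
This paper & $q\ge N$, or just $q^{n/K}\ge N$ & Exchanging two sums in \eqref{eq:correct}
\end{tabular}
\end{table}

The Fourier transform of \cite{MLG} can be seen as one way of solving \eqref{eq:Y}. Let the $\alpha_i$ be the $N$-th roots of unity, and move the first $T$ entries of both lists to the end. Then \eqref{eq:X} gives the left-shares of \cite{MLG}, and its right-shares, divided by $N$, are the general solution of \eqref{eq:Y}. Our proof shows that the theorem does not depend on having this closed form.

The scheme of \cite{MLG} retains two practical advantages. Roots of unity permit encoding by the fast Fourier transform. Also, its resharing round, which uses $N(N-1)$ messages where we use $N-1$, reduces the download from $Nmp$ to $\frac{N}{N-T}mp$ symbols. Neither affects the upload cost.

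\section{Conclusion and Discussion}

We proved that two matrices can be multiplied securely at upload cost $\frac{N}{N-2T}$ by treating the shares of one matrix as unknowns. The count $N=K+2T$ is visible in \eqref{eq:Y}: $K$ equations insert the blocks of $\bB$, another $T$ remove the keys that protect $\bA$, and the remaining $T$ degrees of freedom protect $\bB$.

The argument relies on the user needing a single linear combination of the responses. For row-by-column partitions the user needs many combinations, and the corresponding linear system is in general overdetermined. It would be interesting to know whether solving for one encoding can also simplify the constructions in that setting.

\end{document}
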